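\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ii}{{\rm i}}
\newcommand{\Ah}{A^{\rm hom}}
\newcommand{\G}{{\mathcal G}_\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}{Definition}

\begin{document}

\title{\sc A short proof of the operator-norm homogenisation estimate on periodic singular structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the order $O(\ep)$ resolvent estimate of Cherednichenko and D'Onofrio for the Floquet fibres of a scalar elliptic operator defined with respect to a periodic Borel measure. The estimate is obtained by testing the equation twice: with the solution itself, and with the first-order approximation of a Bloch wave. No auxiliary problem is solved apart from the classical cell problem. The proof gives an explicit constant, applies to matrix-valued coefficients, and covers measures for which the homogenised matrix is degenerate.
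\end{abstract}

\section{Introduction}
\label{intro}

The purpose of this note is to derive the main theorem of Cherednichenko and D'Onofrio \cite[Theorem 4.3]{ChDO} from the energy estimate and one scalar identity. For the Lebesgue measure, order-sharp norm-resolvent estimates in homogenisation were obtained in \cite{BS} by analytic perturbation theory. The spectral method was applied to periodic measures in \cite{Zhikov2005}; it is surveyed in \cite{ZhP_survey}, together with the method based on shifting or smoothing the first-order approximation. Among later approaches, \cite{CW} passes through a homogenised matrix that depends on the quasimomentum, and \cite{CKS} builds a hierarchy of approximations for abstract variational problems. The argument closest to ours is that of Senik \cite{Senik}, who works with the Lebesgue measure and combines resolvent identities on the fibres with the Poincar\'e inequality (\ref{Poincare}) below. The proof in \cite{ChDO} follows the strategy of \cite{ChCo}. It uses a three-term expansion whose last term solves an auxiliary problem depending on $\ep$ and the quasimomentum. A second such problem is needed to bound that term, and then the error of the expansion is estimated.

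Let $Q:=[0,1)^d$ and $Q':=[-\pi,\pi)^d.$ Let $\mu$ be a $Q$-periodic Borel measure on $\R^d$ with $\mu(Q)=1,$ and put $\mu^\ep(B):=\ep^d\mu(\ep^{-1}B)$ for $\ep>0.$ Let $A$ be a $Q$-periodic $\mu$-measurable real symmetric matrix function with $\alpha I\le A\le\beta I,$ where $\alpha>0.$ The problem behind the theorem is
\begin{equation}
-\nabla\cdot A(\cdot/\ep)\nabla u^\ep+u^\ep=f,\qquad f\in L^2(\R^d,d\mu^\ep).
\label{whole}
\end{equation}
It is posed weakly in $H^1(\R^d,d\mu^\ep),$ the closure of $\{(\psi,\nabla\psi):\psi\in C_0^\infty(\R^d)\}$ in $[L^2(\R^d,d\mu^\ep)]^{1+d}.$ The Floquet transform splits (\ref{whole}) into problems on $Q$ indexed by $\theta\in\ep^{-1}Q'.$ The theorem states that their solutions are within $O(\ep)$ of explicit constants, uniformly in $\theta$ and in the right-hand side.

Our proof runs as follows. By the energy estimate and the Poincar\'e inequality, each solution is already within $O(\ep)$ of its own mean, so only one number remains to be found. We find it by testing the equation with $1+\ii\ep N_\theta,$ where $N_\theta$ is the classical corrector; see (\ref{identity}). No approximate solution has to be built, and no spectral theory or compactness is used. The hypothesis of \cite{ChDO} also allows the homogenised matrix to have a kernel. Inserting the same test function into the Poincar\'e inequality shows that the problem does not depend on the component of $\theta$ in this kernel.

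The ingredients are classical. Putting the corrector into the test function is Tartar's method of oscillating test functions \cite{MT}, and $1+\ii\ep N_\theta$ is the first-order Taylor polynomial of the lowest Bloch eigenfunction, see \cite{CV}, \cite{BG}. The Sobolev spaces, the gradients of zero and their stability under multiplication are taken from Zhikov \cite{Zhikov2000}. Our contribution is the direct use of this test function to obtain the uniform estimate, and the treatment of the kernel.

Sections \ref{Sobolev} and \ref{Floquet} introduce the fibre problems, Section \ref{main} states the theorem and its consequence for (\ref{whole}), and Section \ref{examples} discusses examples. The whole proof of the theorem is in Sections \ref{corrector} and \ref{conclusion}, and it does not use Sections \ref{Floquet} and \ref{examples}.

Function spaces are complex, and inner products, including $a\cdot b$ in ${\mathbb C}^d,$ are linear in the first argument. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm in $L^2(Q):=L^2(Q,d\mu)$ or $[L^2(Q)]^d,$ and set
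\[
\av{v}:=\int_Qv\,d\mu,\qquad (p,q)_A:=\int_QAp\cdot q\,d\mu,\qquad \|p\|_A^2:=(p,p)_A,\qquad e_\varkappa(y):=\exp(\ii\varkappa\cdot y).
\]

\section{Sobolev spaces and fibre problems}
\label{Sobolev}

Denote by $C^\infty_\#$ the set of smooth $Q$-periodic functions. It is dense in $L^2(Q),$ since $\mu$ is a finite Borel measure on the torus.

\begin{definition}
The space $H^1_\#$ is the closure of $\{(\phi,\nabla\phi):\phi\in C^\infty_\#\}$ in $L^2(Q)\oplus[L^2(Q)]^d.$ For $(v,\nabla v)\in H^1_\#$ and $\varkappa\in\R^d$ we put $D_\varkappa v:=\nabla v+\ii v\varkappa.$
\end{definition}

The first component of a pair need not determine the second. When we write $v\in H^1_\#,$ a particular pair is always meant. The quasiperiodic space $H^1_\varkappa$ of \cite{ChDO} consists of the pairs $(e_\varkappa v,\nabla(e_\varkappa v))=(e_\varkappa v,e_\varkappa D_\varkappa v),$ $v\in H^1_\#,$ so using $D_\varkappa$ is only a change of notation.

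For $\ep>0,$ $\theta\in\R^d$ and $F\in L^2(Q),$ let $u^\ep_\theta\in H^1_\#$ be the solution of
\begin{equation}
\ep^{-2}\bigl(D_{\ep\theta}u^\ep_\theta,D_{\ep\theta}\varphi\bigr)_A+(u^\ep_\theta,\varphi)=(F,\varphi)\qquad\forall\varphi\in H^1_\#.
\label{fibre}
\end{equation}
It exists and is unique by the Riesz theorem, because the form on the left is an equivalent inner product on $H^1_\#.$

\section{Floquet transform}
\label{Floquet}

We recall the standard link between (\ref{whole}) and (\ref{fibre}), {\it cf.} \cite{ZhP_Bloch}, \cite[Section 3]{ChDO}. For $g\in L^2(\R^d,d\mu^\ep)$ with bounded support, set
\[
(\G g)(\theta,y):=(2\pi)^{-d/2}\ep^d\sum_{n\in\Z^d}g\bigl(\ep(y+n)\bigr)\exp\bigl(-\ii\ep\theta\cdot(y+n)\bigr).
\]
By the $L^2$ theory of Fourier series in $\theta,$ the map $\G$ extends to a unitary operator from $L^2(\R^d,d\mu^\ep)$ onto $L^2(\ep^{-1}Q'\times Q,d\theta\times d\mu).$ For $a\in L^2(\ep^{-1}Q')$ and $\phi\in C^\infty_\#$ one has
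\begin{equation}
\G^{-1}(a\phi)=\phi(\cdot/\ep)\,(2\pi)^{-d/2}\int_{\ep^{-1}Q'}a(\theta)e_\theta\,d\theta.
\label{inverse}
\end{equation}

\begin{proposition}
\label{Floquet_prop}
For almost every $\theta\in\ep^{-1}Q',$ the function $(\G u^\ep)(\theta,\cdot)$ solves (\ref{fibre}) with $F=(\G f)(\theta,\cdot).$
\end{proposition}

\begin{proof}
For $\psi\in C^\infty_0(\R^d)$ we have $(\G\psi)(\theta,\cdot)\in H^1_\#$ and $D_{\ep\theta}\G\psi=\ep\G\nabla\psi.$ By closure, the same holds for each $\psi\in H^1(\R^d,d\mu^\ep)$ and almost every $\theta.$ If $a$ is smooth and compactly supported in the interior of $\ep^{-1}Q',$ then (\ref{inverse}) is a Schwartz function, and hence a test function for (\ref{whole}). By unitarity, the resulting equality is (\ref{fibre}) with $\varphi=\phi,$ multiplied by $\overline{a(\theta)}$ and integrated in $\theta.$ Since $a$ is arbitrary, it remains to let $\phi$ run through the countable set $\{e_{2\pi l}\}_{l\in\Z^d},$ whose span is dense in $H^1_\#.$
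\end{proof}

\section{Approximation of $u^\ep_\theta$ by a constant}
\label{main}

The only hypothesis on the measure is the following one, which is \cite[Assumption 4.1]{ChDO}.

\begin{assumption}
\label{ass}
There is $C_{\rm P}>0$ such that $\|v-\av{v}\|\le C_{\rm P}\|D_\varkappa v\|$ for all $\varkappa\in Q'$ and $v\in H^1_\#.$
\end{assumption}

We use it in the form
\begin{equation}
\|v-\av{v}\|\le K\|D_\varkappa v\|_A,\qquad K:=C_{\rm P}/\sqrt{\alpha}.
\label{Poincare}
\end{equation}
The case $\varkappa=0$ shows that $\|\nabla v\|_A$ is an equivalent norm on the elements of $H^1_\#$ with zero mean. By the Riesz theorem, for each $\theta\in\R^d$ there is therefore a unique solution $N_\theta\in H^1_\#$ of the cell problem
\begin{equation}
\av{N_\theta}=0,\qquad (\nabla v,p_\theta)_A=0\quad\forall v\in H^1_\#,\qquad\text{where}\quad p_\theta:=\theta+\nabla N_\theta.
\label{cell}
\end{equation}
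By uniqueness, $N_\theta$ and $p_\theta$ are real and linear in $\theta.$ The homogenised matrix is defined by $\Ah\theta:=\av{Ap_\theta}.$ (The additive constant in the corrector is chosen differently in \cite{ChDO}, which does not affect $\Ah.$) It follows from (\ref{cell}) that
\begin{equation}
\xi\cdot\Ah\theta=(\xi,p_\theta)_A=(p_\xi,p_\theta)_A,\qquad \xi,\theta\in\R^d,
\label{Ahom}
\end{equation}
so $\Ah$ is symmetric and non-negative. Let $\lambda$ be its least positive eigenvalue, with $\lambda:=\infty$ if $\Ah=0.$

\begin{theorem}
\label{main_theorem}
Let Assumption \ref{ass} hold. For all $\ep>0,$ $\theta\in\ep^{-1}Q'$ and $F\in L^2(Q),$ the solution of (\ref{fibre}) satisfies
\begin{equation}
\|u^\ep_\theta-c_\theta\|\le C\ep\|F\|,\qquad\text{where}\quad c_\theta:=\frac{\av{F}}{1+\theta\cdot\Ah\theta},\quad
C:=\frac{C_{\rm P}}{\sqrt{\alpha}}\biggl(1+\sqrt{\frac{\beta}{\lambda}}\,\biggr).
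\label{main_est}
\end{equation}
\end{theorem}

To return to the whole space, put $\widehat f(\theta):=\av{(\G f)(\theta,\cdot)}.$ For $f$ with bounded support this is the Fourier transform $(2\pi)^{-d/2}\int_{\R^d}f\overline{e_\theta}\,d\mu^\ep.$ The function
\begin{equation}
u^0:=(2\pi)^{-d/2}\int_{\ep^{-1}Q'}\frac{\widehat f(\theta)}{1+\theta\cdot\Ah\theta}\,e_\theta\,d\theta
\label{u0}
\end{equation}
is smooth. It solves the homogenised equation $-\nabla\cdot\Ah\nabla u^0+u^0=f_\ep$ in the classical sense, where $f_\ep$ is the part of $f\mu^\ep$ with frequencies in $\ep^{-1}Q'.$

\begin{corollary}
\label{cor}
Under Assumption \ref{ass}, and with $C$ as in (\ref{main_est}),
\[
\|u^\ep-u^0\|_{L^2(\R^d,d\mu^\ep)}\le C\ep\|f\|_{L^2(\R^d,d\mu^\ep)}\qquad\forall\,\ep>0,\ f\in L^2(\R^d,d\mu^\ep).
\]
\end{corollary}

\begin{proof}
Take $F=(\G f)(\theta,\cdot).$ By Proposition \ref{Floquet_prop} and (\ref{inverse}) with $\phi=1,$ we have $\G(u^\ep-u^0)=u^\ep_\theta-c_\theta.$ Now square (\ref{main_est}) and integrate in $\theta.$
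\end{proof}

\section{Discussion of the statements for some particular measures}
\label{examples}

For the Lebesgue measure, Fourier series give $C_{\rm P}=1/\pi,$ and $\av{p_\theta}=\theta$ gives $\Ah\ge\alpha I.$ Thus $C$ is bounded in terms of $\alpha$ and $\beta$ alone, in every dimension. For singular measures two further points arise.

\subsection{Degeneracy of the homogenised matrix}

Let $1\le k\le d,$ and let $\mu$ be the normalised length on the first $k$ coordinate axes and their integer translates. For $\varkappa\in Q'$ and $l\in\Z$ one has $|2\pi l|\le2|2\pi l+\varkappa_j|.$ Hence, on the $j$th axis, every $\phi\in C^\infty_\#$ satisfies
\[
|\phi-\phi(0)|\le\|\partial_j\phi\|_{L^2(0,1)}\le2\|\partial_j\phi+\ii\varkappa_j\phi\|_{L^2(0,1)},
\]
and Assumption \ref{ass} holds with $C_{\rm P}=2.$ Functions equal to $\chi(y_j)y_m$ near the $j$th axis, with $m\ne j$ and $\chi\in C^\infty_0(0,1),$ show that $(0,q)\in H^1_\#$ for every square integrable field $q$ normal to the lines. For $A=I$ it follows that $p_\theta$ is the tangential part of $\theta,$ and
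\[
\theta\cdot\Ah\theta=k^{-1}(\theta_1^2+\dots+\theta_k^2).
\]
So $\Ah$ is degenerate when $k<d.$ In this case the bound $|\theta|^2|c_\theta|\le{\rm const}\,\|F\|,$ which is implicit in \cite[Section 6]{ChDO}, is not available. Lemma \ref{lemma} below deals with this.

\subsection{The frequency cut-off in (\ref{u0})}

The whole-space estimate is stated in \cite[Corollary 4.4]{ChDO} without a cut-off. The integral in (\ref{u0}) can indeed be extended to $\R^d$ if $\Ah>0$ and the usual space $H^1(\R^d,dx)$ has a bounded trace in $L^2(\R^d,d\mu).$ The trace condition holds for the Lebesgue measure and for periodic unions of hyperplanes of codimension one. To prove the claim, write the added part of the integral as $SS^*f,$ where
\[
Sa:=(2\pi)^{-d/2}\int_{\R^d\setminus\ep^{-1}Q'}(1+\theta\cdot\Ah\theta)^{-1/2}a(\theta)e_\theta\,d\theta
\]
acts from $L^2(d\theta)$ to $L^2(\R^d,d\mu^\ep).$ The rescaled trace inequality and Plancherel's theorem give
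\[
\|S\|^2\le{\rm const}\sup_{|\theta|\ge\pi/\ep}\frac{1+\ep^2|\theta|^2}{\lambda|\theta|^2}=O(\ep^2).
\]

In general the cut-off cannot be dropped. Consider the above example with $k=d=3.$ The integral over $\R^3$ is then the convolution of $f\mu^\ep$ with a positive kernel of order $|x|^{-1}$ at the origin. For continuous $f\ge0$ it is infinite at every point of the lines where $f>0.$ Nor can one take for $u^0$ the solution of (\ref{whole}) with $A$ replaced by $\Ah=I/3.$ That problem has homogenised matrix $I/9,$ so by Corollary \ref{cor} the difference of the two resolvents does not tend to zero. These remarks concern only the meaning of $u^0,$ and do not affect Theorem \ref{main_theorem}.

\section{Estimate for the corrector $N_\theta$}
\label{corrector}

We now begin the proof of Theorem \ref{main_theorem}. The definitions of $D_\varkappa$ and $p_\theta$ give
\begin{equation}
D_{t\theta}(1+\ii tN_\theta)=\ii t\,p_\theta-t^2N_\theta\,\theta,\qquad t>0,\ \theta\in\R^d.
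\label{wave}
\end{equation}

\begin{lemma}
\label{lemma}
For all $\theta\in\R^d$ one has $\|N_\theta\|\le K\|p_\theta\|_A.$ If $\xi\in\R^d$ and $\Ah\xi=0,$ then the pair $(0,g\xi)$ belongs to $H^1_\#$ for every $g\in L^2(Q).$
\end{lemma}

\begin{proof}
For small $t>0,$ apply (\ref{Poincare}) with $\varkappa=t\theta$ to $v=1+\ii tN_\theta.$ By (\ref{wave}), this gives $\|N_\theta\|\le K\|\ii p_\theta-tN_\theta\theta\|_A.$ Letting $t\to0$ proves the first claim.

If $\Ah\xi=0,$ then $p_\xi=0$ by (\ref{Ahom}), and so $\|N_\xi\|=0.$ Thus $(0,\xi)=-(N_\xi,\nabla N_\xi)\in H^1_\#.$ The product rule gives $(0,g\xi)\in H^1_\#$ for $g\in C^\infty_\#,$ and such $g$ are dense in $L^2(Q).$
\end{proof}

\section{Proof of the convergence estimate (\ref{main_est})}
\label{conclusion}

{\it Step 1: removing the kernel.} (This step is void if $\Ah>0.$) Both (\ref{fibre}) and the inequality (\ref{Poincare}) with $\varkappa=\ep\theta$ involve $\theta$ only through the set of pairs $\{(v,D_{\ep\theta}v):v\in H^1_\#\}.$ This set does not change when a vector $\xi\in\ker\Ah$ is added to $\theta,$ because by Lemma \ref{lemma} the term $\ii\ep v\xi$ can be absorbed into $\nabla v.$ The constant $c_\theta$ does not change either. We may therefore assume that $\theta\perp\ker\Ah,$ and keep (\ref{Poincare}) for $\varkappa=\ep\theta$ even if this point has left $Q'.$

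Normalise $\|F\|=1,$ write $u,$ $D,$ $N,$ $p$ for $u^\ep_\theta,$ $D_{\ep\theta},$ $N_\theta,$ $p_\theta,$ and put $h:=\theta\cdot\Ah\theta,$ $M:=\sqrt{\beta/\lambda}.$ From (\ref{Ahom}), Lemma \ref{lemma} and $|\theta|^2\le h/\lambda$ we have
\begin{equation}
\|p\|_A=\sqrt h,\qquad\|N\|\le K\sqrt h,\qquad\|g\theta\|_A\le M\sqrt h\,\|g\|\quad\forall g\in L^2(Q).
\label{sizes}
\end{equation}

\medskip
\noindent{\it Step 2: the solution is close to its mean.} Taking $\varphi=u$ in (\ref{fibre}) and completing the square gives $\ep^{-2}\|Du\|_A^2+\|u-F/2\|^2=1/4.$ With $w:=u-\av{u},$ this and (\ref{Poincare}) yield
\begin{equation}
\|F-u\|\le1,\qquad\|Du\|_A\le\ep/2,\qquad\|w\|\le K\ep/2.
\label{energy}
\end{equation}

\medskip
\noindent{\it Step 3: the mean is close to $c_\theta.$} Take $\varphi=1+\ii\ep N$ in (\ref{fibre}). By (\ref{wave}), we obtain
\[
-\ii\ep^{-1}(Du,p)_A-(Du,N\theta)_A=\av{F}-\av{u}-\ii\ep(F-u,N).
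\]
Since $(\nabla u,p)_A=0$ by (\ref{cell}), the first term equals $(u\theta,p)_A=h\av{u}+(w\theta,p)_A.$ Hence
\begin{equation}
(1+h)\bigl(\av{u}-c_\theta\bigr)=(Du,N\theta)_A-(w\theta,p)_A-\ii\ep(F-u,N).
\label{identity}
\end{equation}
By the Cauchy--Schwarz inequality, (\ref{sizes}) and (\ref{energy}), the first two terms on the right have modulus at most $K\ep Mh/2$ each, and the third at most $K\ep\sqrt h.$ Therefore
\[
\|u-c_\theta\|\le\|w\|+|\av{u}-c_\theta|\le K\ep\biggl(\frac12+\frac{Mh+\sqrt h}{1+h}\biggr)\le K(1+M)\ep,
\]
which is (\ref{main_est}).\qed

\end{document}
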